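# Brane Inflation with a One-Loop Superpotential and an Untuned Inflaton Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallosh, Linde and Yamada embedded D-brane inflation in de Sitter supergravity with a stabilized volume, assuming that the non-perturbative superpotential is independent of the inflaton. On $K3\times T^2/\mathbb Z_2$ this assumption fails at one loop, and the induced inflaton mass has so far been cancelled by tuning the complex structure $\tau$ of the torus. We keep the full theta-function dependence of the superpotential and show that this tuning is unnecessary. When the branes that stabilize the volume sit at the far end of an elongated $T^2/\mathbb Z_2$, the induced mass squared is suppressed by $\mathrm{Im}\,\tau\,e^{-\pi\,\mathrm{Im}\,\tau}$, and the transverse field stays heavy. This holds along the whole trajectory, for KKLT and KL stabilization, with the backreaction of the volume included. For a single stack we obtain the masses exactly. For $m_{3/2}\lesssim10H$ and $\mathrm{Im}\,\tau\ge6$, the prediction $n_s=1-5/(3N_e)$ changes by less than $3\times10^{-4}$.

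## 1 Introduction

Current data give $n_s=0.9682\pm0.0032$ from the CMB alone, and $n_s=0.9728\pm0.0029$ when DESI is added [1]. The potentials of D-brane inflation,

$$V=V_0\left[1+(m/\phi)^k\right]^{-1},\tag{1.1}$$

are compatible with these values. The D3-$\overline{\rm D3}$ case $k=4$ gives $n_s\simeq1-5/(3N_e)$ [2], which is $0.968$ for $N_e=52$. The theoretical difficulty is to keep (1.1) flat while the volume is stabilized.

Kallosh, Linde and Yamada (KLY) [3] did this with a shift-symmetric Kähler potential, motivated by $K3\times T^2/\mathbb Z_2$, and a nilpotent multiplet $S$. In units $M_P=1$ their model is

$$K=-3\log U+\frac{S\bar S}{U^\beta(1+f)},\qquad U=T+\bar T-(\Phi+\bar\Phi)^2,\qquad W=W_0+\sum_jA_je^{-a_jT}+\mu^2S.\tag{1.2}$$

Here $\beta=1$ for a warped antibrane and $\beta=0$ for an unwarped one. The function $f(\mathrm{Im}\,\Phi)$ has the shape (1.1). One exponential gives KKLT stabilization [4] and two give KL stabilization [5]. KLY took the $A_j$ to be constant, and left their quantum corrections as an open problem.

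These prefactors do depend on the D3-brane position [6–8], and earlier work found the dependence harmful. Berg, Haack and Körs proposed tuning $\tau$ to cancel the inflaton mass [7]. McAllister showed that the corrections lift the shift symmetry, concluded that percent-level tuning is needed, and asked for a solution without it [9]. The study of D3/D7 inflation in [10] also relied on tuning. Burgess, Cline and Postma found slow roll on this background after tuning $\tau$ to one part in $10^4$, with $n_s\le0.95$ [11]. In the warped conifold the result is a tuned inflection point [12].

More recent constructions avoid the problem in other ways. One can give up non-perturbative stabilization and fix the volume perturbatively [13, 14]. One can also choose $K_{S\bar S}$ so as to produce any desired potential [15]. That metric would then have to cancel the one-loop terms by design.

Here we keep both non-perturbative stabilization and the nilpotent metric of (1.2), and include the one-loop prefactors exactly. Let $t=\mathrm{Im}\,\tau$, and let the inflaton run along the short cycle of the torus. For a condensing stack at the distant fixed point $\tau/2$ and $\beta=1$, the correction to the slow-roll parameter $\eta$ is

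$$\eta_0\simeq\left(\frac{m_{3/2}^2}{H^2}-2\right)\frac{8\pi t}{3}\,e^{-\pi t}\cos(\pi\,\mathrm{Re}\,\tau).\tag{1.3}$$

A tuning condition on $\tau$ is thus replaced by a lower bound on $t$. To our knowledge, this is the first version of D3-$\overline{\rm D3}$ inflation that includes the one-loop prefactors of non-perturbative stabilization and retains (1.1) without tuning the inflaton mass.

Several ingredients have precedents. Firouzjahi and Tye argued that flat directions should be transverse to the direction of the D7-branes [16]. Ref. [11] remarked that the flattest direction changes with the shape of the torus, and [10] used asymmetric tori to enlarge the field range. Shift symmetries protected by extra-dimensional locality or by large complex structure are known for Wilson lines and D7-brane moduli [17]. What is new here is the exponential estimate for the stabilized D3-brane potential, with its coefficient, its error term and a stable valley.

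Like [3], this paper works in four-dimensional supergravity. Section 6 lists the corrections that are not included.

## 2 Phenomenological D-brane inflation models

We first determine how small a correction must be. For $m\ll\phi\ll1$, add a mass term to (1.1):

$$V\simeq V_0\left[1-(m/\phi)^k+\tfrac12\eta_0\phi^2\right].\tag{2.1}$$

The slow-roll solution is standard [2, 18]. From $V'/V\simeq km^k/\phi^{k+1}+\eta_0\phi$ one finds, at large $N_e$,

$$e^{(k+2)\eta_0N_e}=1+\frac{\eta_0\,\phi_*^{k+2}}{k\,m^k}.$$

The term $(V'/V)^2$ is negligible in the tilt, so

$$n_s-1=2\eta_0\left[1-\frac{k+1}{e^{(k+2)\eta_0N_e}-1}\right]=-\frac{2(k+1)}{(k+2)N_e}+(k+3)\eta_0+O(N_e\eta_0^2).\tag{2.2}$$

For $k=4$ the shift is $7\eta_0$. Keeping it below $10^{-3}$ requires $|\eta_0|\lesssim1.4\times10^{-4}$.

For $k=4$ and negligible $\eta_0$,

$$\phi_*^6=24N_em^4,\qquad r=\frac{2\phi_*^2}{9N_e^2},\qquad A_s=\frac{V_0(24N_e)^{5/3}}{192\pi^2m^{4/3}}.\tag{2.3}$$

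The D3-$\overline{\rm D3}$ Coulomb interaction has $m^4\simeq V_0/4\pi^2$ [2, 14]. With $A_s=2.1\times10^{-9}$ and $N_e=52$, this gives $\phi_*\simeq3\times10^{-3}$ and $r\simeq7\times10^{-10}$. A short flat direction is therefore sufficient.

## 3 D-brane dynamics on $K3\times T^2/\mathbb Z_2$

### 3.1 The one-loop superpotential

Let $z=x+iy$ be the D3-brane position, with $z\sim z+1\sim z+\tau\sim-z$. The quotient is a pillow $0\le y\le t/2$. Its edge $y=0$ joins the fixed points $0$ and $1/2$. The opposite edge joins $\tau/2$ and $(1+\tau)/2$. In (1.2) we identify

$$\Phi=\frac{iz}{\sqrt{2t}},\qquad U=T+\bar T-\frac{2y^2}{t}.\tag{3.1}$$

A stack wrapping K3 at $\pm z_j$ contributes [7, 8, 10, 11]

$$W_j=A_j\,\Theta_j(z)^{1/N_j}e^{-a_jT},\qquad a_j=\frac{2\pi}{N_j},\qquad\Theta_j\propto\vartheta_1(z_j-z)\,\vartheta_1(z_j+z).\tag{3.2}$$

Here $\vartheta_1$ has its zeros on $\mathbb Z+\tau\mathbb Z$. The integer $N_j$ is the dual Coxeter number for a gaugino condensate, and $N_j=1$ for a Euclidean D3-brane. These conventions agree with eqs. (2.14)–(2.21) of [11].

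There is no freedom in the relative normalization of (3.1) and (3.2). Under $z\to z+\tau$, $|\Theta_j|$ is multiplied by $e^{2\pi t+4\pi y}$, and $2y^2/t$ increases by $4y+2t$. The single shift $T\to T-i(2z+\tau)$ restores both $U$ and $|W_j|$. Any other holomorphic prefactor with the same zeros and periodicity differs from $\Theta_j$ by a bounded entire function, hence by a constant. This is the argument of [6], and it applies to instantons as well as to condensates.

### 3.2 An elongated torus

We place the antibrane at $z=0$ and let the D3-brane move along the edge $y=0$. The stacks that contribute to $W$ are taken to lie away from this edge:

$$1\le d\le\mathrm{Im}\,z_j\le t/2.\tag{3.3}$$

In particular, the branes at $z=0$ and $z=1/2$ must not generate a superpotential. Which stacks condense is a discrete choice, treated as an input in [10, 11] as well. For stacks at the two far fixed points, $d=t/2$.

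After constants are absorbed in $A_j$, the product formula for $\vartheta_1$ gives

$$\Theta_j=\prod_w\big(1-e^{2\pi i(w+z)}\big)\big(1-e^{2\pi i(w-z)}\big),$$

where $w$ runs over $z_j+l\tau$ and $(l+1)\tau-z_j$, with $l\ge0$. For $|y|<d$ we can expand each logarithm and sum over $l$:

$$h_j(z)\equiv\log\Theta_j=-2\sum_{n\ge1}\frac{c_{j,n}}{n}\cos2\pi nz,\qquad c_{j,n}=\frac{e^{2\pi inz_j}+e^{2\pi in(\tau-z_j)}}{1-e^{2\pi in\tau}}.\tag{3.4}$$

By (3.3), $|c_{j,n}|\le2e^{-2\pi nd}/(1-e^{-4\pi})$. The small parameter of the problem is

$$\varepsilon=t\,e^{-2\pi d}.$$

Summing the series gives two bounds, with numerical constants $C_l$:

$$|t\,\partial_z^lh_j|\le C_l\,\varepsilon\quad\text{for }|y|\le\tfrac12,\tag{3.5}$$

$$\delta_j\equiv4\pi t\sum_nn|c_{j,n}|\le\frac{8\pi\varepsilon}{(1-e^{-2\pi})^2(1-e^{-4\pi})}<26\,\varepsilon.\tag{3.6}$$

The physical reason is simple. A distant stack influences the D3-brane through bulk fields. The modes of these fields that vary along the short cycle are massive, and they decay along the long one.

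## 4 D-brane inflation in de Sitter supergravity

### 4.1 The scalar potential

We use (1.2) with each exponential replaced by (3.2). From now on $W$ is evaluated at $S=0$. The Kähler metric is

$$ds^2=\frac{3}{U^2}\Big|dT+\frac{2iy}{t}dz\Big|^2+\frac{3}{tU}|dz|^2.\tag{4.1}$$

The dual frame consists of $\partial_T$ and $\partial_z-(2iy/t)\partial_T$, and the second vector annihilates $U$. The F-term potential is therefore

$$V=\mathcal F-\frac{2\,\mathrm{Re}(\bar WW_T)}{U^2}+V_{\rm up}+\frac{t}{3U^2}\Big|W_z-\frac{2iy}{t}W_T\Big|^2,\tag{4.2}$$

where

$$\mathcal F=\frac{|W_T|^2}{3U},\qquad V_{\rm up}=\frac{\mu^4(1+f)}{U^{3-\beta}}.$$

We will need the response of $V$ to a change of $U$, with $W$ and its derivatives held fixed. Counting powers of $U$ in (4.2) gives

$$\kappa\equiv-U\partial_UV=2V-\mathcal F+(1-\beta)V_{\rm up}.\tag{4.3}$$

Setting all $h_j=0$ recovers the KLY model, which we call the symmetric model. Near $y=0$ its potential is

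$$V=V|_{y=0}+\frac{2(\kappa+2\mathcal F)}{tU}\,y^2+O(y^4).$$

The canonical fields are $\phi=Lx$ and $Ly$, where $L=\sqrt{6/(tU)}$. The transverse mass is then

$$m_\perp^2=\tfrac23(\kappa+2\mathcal F)=\tfrac23\big[2V+\mathcal F+(1-\beta)V_{\rm up}\big]\ge4H^2.\tag{4.4}$$

This is strictly positive whenever $V\ge0$, since $\mathcal F=0$ implies $V=V_{\rm up}>0$.

### 4.2 Inflaton shift symmetry and quantum corrections

It is convenient to treat $f\in[0,f_0]$ as a parameter and substitute $f(x)$ at the end. The result then holds for every potential in (1.1).

We assume, as KLY do, that the symmetric model stabilizes the volume throughout inflation. Precisely, for $0\le f\le f_0$ it has a smooth branch of non-degenerate minima $T_0(f)$, with energy $V_{\rm sym}(f)\ge0$. When varying $\tau$ we hold $W_0$, $A_j$ and $\mu$ fixed, since they absorb all $z$-independent normalization factors.

**Main result.** *There is an $\varepsilon_0>0$, depending only on the symmetric model, such that the following holds for $\varepsilon<\varepsilon_0$ and any positions (3.3). For every $x$ and $f$, the full potential (4.2) has a non-degenerate minimum in $(T,y)$, at $T=T_0(f)+O(\varepsilon/\sqrt t)$ and $y=O(\varepsilon)$. Its value is*

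$$V_{\rm eff}(f,x)=V_{\rm sym}(f)+\frac{2}{\pi U}\,\mathrm{Re}\Big(\sum_j\kappa_jc_{j,1}\Big)\cos2\pi x+O(\varepsilon^2/t).\tag{4.5}$$

*The coefficients are evaluated in the symmetric model and obey a sum rule:*

$$\kappa_j=\frac{a_jW_j}{U}\Big(\overline{W_T}+\frac{a_jU}{3}\,\overline{D_TW}\Big),\qquad\sum_j\kappa_j=\kappa.\tag{4.6}$$

*The error estimate is uniform in $x$, $f$, $\tau$ and $z_j$, and it also holds for any fixed number of derivatives in $x$ and $f$.*

Appendix A proves the existence of the valley and the error estimate. It also shows that the first-order term is obtained by varying the prefactors at fixed $T=T_0$ and $y=0$. We compute that term here.

A small $h_j$ acts as the shift $\log A_j\to\log A_j+a_jh_j/2\pi$. Under a change of $\log A_j$, $W$ changes by $W_j$ and $W_T$ by $-a_jW_j$. Differentiating the first two terms of (4.2) gives

$$a_j\frac{\partial V}{\partial\log A_j}=\frac{a_jW_j}{U^2}\Big[a_j\Big(\bar W-\frac U3\overline{W_T}\Big)-\overline{W_T}\Big]=-\frac{\kappa_j}{U}.$$

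Hence

$$\delta V=-\frac{1}{\pi U}\,\mathrm{Re}\sum_j\kappa_jh_j(x).\tag{4.7}$$

The first harmonic in (3.4) gives (4.5), and the higher harmonics are $O(\varepsilon^2/t^2)$.

For the sum rule, note that $T$ enters $V$ only through $U$ and the products $A_je^{-a_jT}$. Stationarity in $T$ thus reads

$$\partial_UV-\sum_ja_j\frac{\partial V}{\partial\log A_j}=0,$$

which is $\sum_j\kappa_j=\kappa$.

In terms of the canonical field, (4.5) adds to the inflaton mass squared the amount

$$\Delta m^2(\phi)=-\frac{4\pi t}{3}\,\mathrm{Re}\Big(\sum_j\kappa_jc_{j,1}\Big)\cos\frac{2\pi\phi}{L}+O(\varepsilon^2).\tag{4.8}$$

The correction is small around the entire cycle, so no inflection point is involved. For $d=t/2$ its leading coefficient is generically nonzero, so the rate $te^{-\pi t}$ is sharp.

Because $T$ and $y$ sit at a minimum, the Coulomb contribution to the slope is exactly $\mu^4f'/U^{3-\beta}$. For $m\ll\phi\ll L$ we therefore recover (2.1), with $\eta_0=\Delta m^2(0)/V$. The volume backreaction only rescales $V_0$ and $m$.

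## 5 Brane inflation with volume stabilization

### 5.1 Exact masses

Suppose that all contributing stacks sit at the same point, with arbitrary $N_j$. Then $W$ depends only on $T'=T-h(z)/2\pi$, where $h$ is their common function (3.4). Define

$$\mathcal G=\frac{2y^2}{t}-\frac{\mathrm{Re}\,h}{\pi}.$$

The critical points of this combination are known to determine the supersymmetric D3-brane vacua [19]. In these variables (4.2) becomes

$$V=\mathcal F\Big(1+\frac{t|\mathcal G_z|^2}{U}\Big)-\frac{2\,\mathrm{Re}(\bar WW_T)}{U^2}+V_{\rm up},\qquad U=T'+\bar T'-\mathcal G.\tag{5.1}$$

The function $h$ is even. At fixed $f$, the point $z=0$ is therefore stationary, and $z$ does not mix with $T'$ there. To quadratic order,

$$\mathcal G-\mathcal G(0)=\frac{|z|^2-\mathrm{Re}(\zeta z^2)}{t},\qquad\zeta=1+\frac{t\,h''(0)}{2\pi}=1+4\pi t\sum_nnc_n.\tag{5.2}$$

Write $z=e^{-i\arg\zeta/2}(\xi_-+i\xi_+)$. Then

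$$\mathcal G-\mathcal G(0)=\frac1t\sum_\pm(1\pm|\zeta|)\xi_\pm^2,\qquad t|\mathcal G_z|^2=\frac1t\sum_\pm(1\pm|\zeta|)^2\xi_\pm^2.$$

These two quantities enter (5.1) with coefficients $\kappa/U$ and $\mathcal F/U$. Normalizing the fields with (4.1), we obtain the masses apart from the Coulomb term:

$$m_\pm^2=\tfrac13(1\pm|\zeta|)\big[\kappa+(1\pm|\zeta|)\mathcal F\big].\tag{5.3}$$

This formula is exact for every $\tau$, with $\kappa$ and $\mathcal F$ evaluated at the true minimum in $T$. It has two checks. For $\zeta=0$ and $\beta=1$ it gives $m_\pm^2=2H^2$, the conformal mass of [2]. For $|\zeta|=1$ it gives a massless field together with (4.4).

Equations (3.6) and (5.2) now give a bound with explicit constants:

$$|m_-^2|\le\frac\delta3\big(|\kappa|+\delta\,\mathcal F\big),\qquad\delta<26\,te^{-2\pi d}.\tag{5.4}$$

When the $c_n$ are real, for example for $\tau=it$ and $z_1=\tau/2$, this bound extends along the whole edge. In that case $\mathcal G$ is even in $y$, so $y=0$ is exactly stationary. Minimizing (5.1) in $T'$ gives

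$$\partial_xV_{\rm eff}\big|_f=\frac{\mathcal G_x}{U}\Big(\kappa+\frac t2\,\mathcal F\,\mathcal G_{xx}\Big).$$

Since $|\mathcal G_{xx}|\le2\delta/t$ and $\mathcal G_x(0)=0$, the induced force is at most $\frac\delta3(|\kappa|+\delta\mathcal F)|\phi|$ everywhere on the valley.

Equation (5.3) also shows how this regime differs from the tuned one. In terms of theta constants,

$$\zeta\big|_{z_1=1/2}=1-\frac{\pi t}{3}\big(E_2+\vartheta_3^4+\vartheta_4^4\big),\qquad\zeta\big|_{z_1=\tau/2}=1-\frac{\pi t}{3}\big(E_2-\vartheta_2^4-\vartheta_3^4\big).$$

The first combination is the one appearing in [3, 9, 10]. It tends to $3$ at large $t$, whereas the second vanishes exponentially. The two configurations are related by $\tau\to-1/\tau$. In the frame of those papers our region is the cusp $\tau\to0$, and the flat direction is not $\mathrm{Re}\,z$. Tuning places $\tau$ near a curve on which (5.3) vanishes. Here $|\zeta|\to1$ throughout a neighbourhood of the cusp.

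### 5.2 KKLT model

Take one stack at $\tau/2$, and $\beta=1$. Then $c_1\simeq2e^{i\pi\tau}$, and (5.3) gives

$$\eta_0\simeq-\frac{\kappa}{V}\,\frac{8\pi t}{3}\,e^{-\pi t}\cos(\pi\,\mathrm{Re}\,\tau),\qquad\kappa=2V-\mathcal F.\tag{5.5}$$

A stack at $(1+\tau)/2$ gives the opposite sign.

With one exponential, $aW_1=-W_T$, and the sum rule (4.6) becomes $aW_T\overline{D_TW}=-6(\mathcal F+V)$. Using $m_{3/2}^2=|W|^2/U^3$, we find

$$3m_{3/2}^2=\mathcal F\Big[1+\frac{2(1+V/\mathcal F)}{aU}\Big]^2.$$

For $aU\gg1$ and $m_{3/2}>H$, as KKLT stabilization requires [5], this gives $\mathcal F\simeq3m_{3/2}^2$. Substituting in (5.5) yields (1.3).

A discrete symmetry can double the exponent. Put two $SO(8)$ stacks, with $N_j=6$ and equal $A_j$, at $\tau/2$ and $(1+\tau)/2$. They are exchanged by $z\to z+1/2$. The superpotential again depends only on $T'$, now with

$$h=6\log\frac{e^{h_1/6}+e^{h_2/6}}{2}=-c_2\cos4\pi z+\frac{c_1^2}{3}\cos^22\pi z+O(e^{-4\pi t}),$$

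where $c_n\simeq2e^{i\pi n\tau}$. Hence

$$\zeta\simeq1+\frac{32\pi}{3}\,t\,e^{2\pi i\tau}.$$

For $\kappa=-100V$, corresponding to $m_{3/2}\approx10H$, the torus $\tau=3i$ already gives $\eta_0\simeq2\times10^{-5}$.

### 5.3 KL model

If both exponentials come from the same point of the torus, Section 5.1 applies unchanged. The large modulus mass $M$ does not appear in (5.3).

The identity $W_T=D_TW+3W/U$ implies

$$\mathcal F\le6m_{3/2}^2+\frac{2|D_TW|^2}{3U}.$$

The last term is twice the F-term energy of $T$, which is of order $V^2/M^2$ [3]. For $m_{3/2}\ll H\ll M$ we therefore have $\mathcal F\ll V$, and (5.5) holds with $\kappa\simeq2V$ for $\beta=1$. If the two stacks sit at different points, (4.5) still applies, but $\varepsilon_0$ and the error constants depend on $M$.

The table evaluates (5.5) and (2.2) for $k=4$, $N_e=52$ and $z_1=\tau/2$. The uncorrected value is $n_s=0.9679$.

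| $\tau$ | $\eta_0$ (KL, $\kappa=2V$) | $n_s$ | $\eta_0$ (KKLT, $\kappa=-100V$) | $n_s$ |
|---|---|---|---|---|
| $4i$ | $-2.3\times10^{-4}$ | 0.9663 | $1.2\times10^{-2}$ | 1.02 |
| $5i$ | $-1.3\times10^{-5}$ | 0.9679 | $6.3\times10^{-4}$ | 0.9723 |
| $6i$ | $-6.5\times10^{-7}$ | 0.9679 | $3.3\times10^{-5}$ | 0.9682 |

The KKLT entry at $\tau=5i$ lies in the range preferred when DESI is included. Unlike the limiting value, it depends on the choice of $\tau$ and $m_{3/2}/H$.

### 5.4 Size of the allowed region

For $d=t/2$, $t\ge6$, $|\kappa|\le100V$ and $\mathcal F\le102V$, the bound (5.4) gives $|\eta_0|<4\times10^{-5}$ for every $\mathrm{Re}\,\tau$. The shift of $n_s$ is then below $3\times10^{-4}$.

Tori with a marked half-period $\tau/2$ are parametrized by the upper half-plane modulo $\Gamma^0(2)$. This space has hyperbolic area $\pi$. The region $t>t_*\ge1$, with $\mathrm{Re}\,\tau$ taken modulo 2, has area $2/t_*$. So $t\ge6$ covers a fraction $1/3\pi\simeq11\%$ of the moduli space.

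For a tolerance $|\eta_0|<\eta_{\rm tol}$, the fraction guaranteed by (5.4) is

$$\frac{2}{\pi t_*}\simeq\frac{2}{\log(1/\eta_{\rm tol})}\qquad(\eta_{\rm tol}\to0).\tag{5.6}$$

A band around a tuned curve shrinks linearly with $\eta_{\rm tol}$, while (5.6) decreases only logarithmically. This is a statement about area, and we do not count flux vacua.

The trajectory must also fit on the short cycle. For $U=30$ and $t=6$ one has $L\simeq0.18$, far larger than $\phi_*\simeq3\times10^{-3}$. The condition $2\pi\phi_*<L$ holds up to $t\simeq500$, and this cutoff removes about one percent of the allowed area.

In general, $\phi_*\le L/2$ and (2.3) imply $r\le1/(3tUN_e^2)$, which is below $10^{-6}$ in this example. The long cycle cannot be used instead, because of (4.4). The mechanism therefore protects the small-$m$ branch of the models in [3], but not the branch with $r\sim10^{-3}$.

## 6 Discussion

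The KLY construction does not need constant prefactors. With the full one-loop prefactors, its inflationary valley survives on a sufficiently elongated torus. For $k=4$ and a stack at the far end,

$$n_s\simeq1-\frac{5}{3N_e}+7\eta_0,\qquad\eta_0=O\big(te^{-\pi t}\big),\qquad m_\perp^2\gtrsim4H^2.$$

This holds for gaugino condensates and for Euclidean D3-branes. It removes the tuning that [7, 9–11] associated with threshold corrections to the superpotential.

The result has the following limits.

- The quantities $\mu$ and $f$ are inputs, as in [3]. We have not built a ten-dimensional flux vacuum with a warped antibrane, a prescribed $\tau$ and the required pattern of condensates.
- The usual choices of a small $W_0$ and a small cosmological constant remain.
- Corrections to $K$ are not included. At the orientifold point the seven-brane charges cancel locally and leave the torus metric flat. We have not bounded the remaining $\alpha'$ and loop effects, including supersymmetry-breaking loops of light strings at the near fixed points. They need not be exponentially small in $t$.

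A natural next question is whether a long neck in a Calabi–Yau threefold protects the D3-brane potential in the same way.

## A Existence of the valley and the error estimate

Let $u=(\mathrm{Re}\,T,\mathrm{Im}\,T)$, and let $u_0(f)$ be the minimum of the symmetric model. From (3.2),

$$W_z-\frac{2iy}{t}W_T=\sum_j\omega_j\Big(h_j'+\frac{4\pi iy}{t}\Big),\qquad\omega_j=\frac{a_jW_j}{2\pi}.$$

The potential (4.2) therefore has the form

$$V=P\big(u,y^2/t,h_j;f\big)+t\,Q\big(u,y^2/t\big)\Big|\sum_j\omega_j(u,h_j)\Big(h_j'+\frac{4\pi iy}{t}\Big)\Big|^2.\tag{A.1}$$

The functions $P$, $Q$ and $\omega_j$ are smooth and have no other dependence on $\tau$ or $z_j$.

**Rescaling.** Set $s=t^{-1/2}$, $u=u_0(f)+sv$ and $\lambda_j=th_j$. Then

$$E\equiv t\,(V-V_{\rm sym})=\frac{P(u_0+sv,s^2y^2,s^2\lambda_j;f)-P(u_0,0,0;f)}{s^2}+Q\,\Big|\sum_j\omega_j(\lambda_j'+4\pi iy)\Big|^2.$$

Since $\partial_uP(u_0,0,0;f)=0$, the numerator vanishes to second order at $s=0$. By Taylor's formula, $E$ extends smoothly to $s=0$ as a function of $v,y,\lambda_j,\lambda_j',f,s$. The parameters $(f,s)$ range over the compact set $[0,f_0]\times[0,1]$, so all constants below are independent of $t$.

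Put $w=(v,y)$, and let $E_0$ be $E$ at $\lambda_j=\lambda_j'=0$. Both $E_0$ and its gradient vanish at $w=0$. Its Hessian there is block diagonal, with blocks $\partial_u^2P$ and $4(\kappa+2\mathcal F)/U$. The first is positive by assumption and the second by (4.4). By compactness there are a constant $b>0$ and a fixed small ball $B$, inside $|y|\le1/2$, on which $\mathrm{Hess}\,E_0\ge2b$.

**The minimum.** Now insert the actual functions $\lambda_j(x+iy)$ and write $E=E_0+E_1$. By (3.5), $E_1$ and each of its derivatives in $w$, $x$ and $f$ are $O(\varepsilon)$ on $B$.

For small $\varepsilon$ we have $\mathrm{Hess}\,E\ge b$ on $B$, and $E$ is larger on the boundary of $B$ than at its centre. So $E$ has exactly one critical point $w_*$ in $B$, and it is a non-degenerate minimum. Convexity gives $|w_*|\le|\nabla E_1(0)|/b=O(\varepsilon)$. This is the stated estimate for $T$ and $y$.

Differentiate $\nabla E_0(w_*)+\nabla E_1(w_*)=0$ repeatedly in $x$ and $f$. Because $\nabla E_0(0)=0$ for all $f$, induction shows that every derivative of $w_*$ is also $O(\varepsilon)$.

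**The energy.** The function $E_0$ vanishes to second order at the origin, and $\nabla E_1=O(\varepsilon)$. Hence

$$E(w_*)=E_1(0)+O(\varepsilon^2)=2\,\mathrm{Re}\sum_j\frac{\partial P}{\partial h_j}\,\lambda_j(x)+O(\varepsilon^2),$$

and the same estimate holds for derivatives. Section 4.2 gives $\partial P/\partial h_j=-\kappa_j/(2\pi U)$. Dividing by $t$ yields (4.7) with error $O(\varepsilon^2/t)$, and hence (4.5).

**The kinetic term.** Along the valley at fixed $f$, we have $dT=O(s\varepsilon)\,dx$, $dy=O(\varepsilon)\,dx$ and $y=O(\varepsilon)$. The metric (4.1) reduces to $\frac{3}{tU}(1+O(\varepsilon))\,dx^2$, which justifies (4.8).

**More moduli.** The same proof applies to $K=-\nu\log U+\hat K(X,\bar X)$, with additional $z$-independent terms in $W$. The potential again has the form (A.1), with $Q=e^KU/\nu$ and with the moduli $X$ included in $u$. The hypothesis is then that the symmetric valley is a non-degenerate minimum in $(u,y)$. The coefficients are given by $\kappa_j=-Ua_j\,\partial V/\partial\log A_j$.

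This covers the Kähler potential of $K3\times T^2/\mathbb Z_2$ itself, which has $\nu=1$ [11]. The instantons that fix its other Kähler moduli wrap the torus and do not depend on $z$ [10].

## References

1. L. Balkenhol et al., *Inflation at the End of 2025: Constraints on $r$ and $n_s$ Using the Latest CMB and BAO Data*, arXiv:2512.10613.
2. S. Kachru, R. Kallosh, A. Linde, J. Maldacena, L. McAllister and S. Trivedi, *Towards inflation in string theory*, hep-th/0308055.
3. R. Kallosh, A. Linde and Y. Yamada, *Planck 2018 and Brane Inflation Revisited*, arXiv:1811.01023.
4. S. Kachru, R. Kallosh, A. Linde and S. Trivedi, *De Sitter vacua in string theory*, hep-th/0301240.
5. R. Kallosh and A. Linde, *Landscape, the scale of SUSY breaking, and inflation*, hep-th/0411011.
6. O. Ganor, *A note on zeroes of superpotentials in F-theory*, hep-th/9612077.
7. M. Berg, M. Haack and B. Körs, *Loop corrections to volume moduli and inflation in string theory*, hep-th/0404087; *On the moduli dependence of nonperturbative superpotentials in brane inflation*, hep-th/0409282.
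8. D. Baumann, A. Dymarsky, I. Klebanov, J. Maldacena, L. McAllister and A. Murugan, *On D3-brane potentials in compactifications with fluxes and wrapped D-branes*, hep-th/0607050.
9. L. McAllister, *An inflaton mass problem in string inflation from threshold corrections to volume stabilization*, hep-th/0502001.
10. M. Haack, R. Kallosh, A. Krause, A. Linde, D. Lüst and M. Zagermann, *Update of D3/D7-brane inflation on $K3\times T^2/\mathbb Z_2$*, arXiv:0804.3961.
11. C. Burgess, J. Cline and M. Postma, *Axionic D3-D7 inflation*, arXiv:0811.1503.
12. D. Baumann, A. Dymarsky, I. Klebanov and L. McAllister, *Towards an explicit model of D-brane inflation*, arXiv:0706.0360.
13. C. Burgess and F. Quevedo, *RG-induced modulus stabilization: perturbative de Sitter vacua and improved D3-$\overline{D3}$ inflation*, arXiv:2202.05344.
14. M. Cicoli, C. Hughes, A. R. Kamal, F. Marino, F. Quevedo, M. Ramos-Hamud and G. Villa, *Back to the origins of brane-antibrane inflation*, arXiv:2410.00097; S. K. Singh, *The Kähler Stability Wall in Perturbative Brane-Antibrane Inflation*, arXiv:2611.08491.
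15. R. Kallosh and A. Linde, *Streamlined Supergravity*, arXiv:2511.15815.
16. H. Firouzjahi and S.-H. H. Tye, *Closer towards inflation in string theory*, hep-th/0312020.
17. N. Arkani-Hamed, H.-C. Cheng, P. Creminelli and L. Randall, *Extranatural inflation*, hep-th/0301218; A. Hebecker et al., *Fluxbranes: Moduli stabilisation and inflation*, arXiv:1207.2766.
18. H. Firouzjahi and S.-H. H. Tye, *Brane inflation and cosmic string tension in superstring theory*, hep-th/0501099.
19. O. DeWolfe, L. McAllister, G. Shiu and B. Underwood, *D3-brane vacua in stabilized compactifications*, hep-th/0703088.
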